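\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
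\newcommand{\IA}{\operatorname{IA}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\PF}{\operatorname{PF}}

\title{\textbf{Poison subgroups in stabilizers of conjugacy classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}
\begin{abstract}
Let $F$ be a free group of finite rank at least three, and let $\cC$ be a finite set of conjugacy classes of $F$. We prove that the stabilizer of $\cC$ in $\Aut(F)$ contains the poison group of Formanek and Procesi if and only if $\cC$ is carried by a proper free factor. In particular, the basis-conjugating automorphism groups contain no poison subgroup, which answers Question~5 of Bardakov and Mikhailov~\cite{BM}. The same holds for loop braid groups and for automorphism groups of universal Coxeter groups. The proof uses two integer invariants that are superadditive on commuting homomorphisms. One counts attracting laminations. The other counts equivariant embeddings into quotients of $F$ and detects polynomially growing subgroups. We also deduce that finite-index subgroups of $\IA(F_m)$, $m\geq3$, do not embed in these groups.
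\end{abstract}

\section{Introduction and main theorem}

Automorphisms act on the left, and $\iota_c$ is conjugation $x\mapsto cxc^{-1}$. If $\cC$ is a set of conjugacy classes of a group $W$, then $\Aut(W,\cC)$ and $\Out(W,\cC)$ denote its setwise stabilizers. A subgroup of $W$ \emph{carries} $\cC$ if it meets every class in $\cC$. For a group $G$, put
\[
\cH(G)=\langle\, G\times G,\ t\mid t(g,g)t^{-1}=(1,g)\text{ for all }g\in G\,\rangle.
\]
The group $\cH(F_2)$ is called the \emph{poison group}.

Formanek and Procesi~\cite{FP} showed that $G\times1$ has nilpotent-by-abelian-by-finite image in every finite-dimensional representation of $\cH(G)$. They embedded $\cH(F_2)$ in $\Aut(F_n)$ for $n\geq3$, and concluded that $\Aut(F_n)$ is not linear. Bardakov and Mikhailov~\cite{BM} found a copy of $\cH(F_2)$ inside $\IA(F_n)$, the kernel of the action on the abelianization. Their Question~5 asks whether there is one in the smaller group $Cb_n$ of automorphisms sending each element of a basis $x_1,\ldots,x_n$ to a conjugate of itself. Our main result treats the stabilizer of any finite set of conjugacy classes.

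\begin{theorem}[Stabilizers of conjugacy classes]\label{thm:main}
Let $F$ be a finitely generated free group, and let $\cC$ be a finite set of conjugacy classes that is not carried by a proper free factor. Let $\Gamma$ be $\Aut(F,\cC)$ or $\Out(F,\cC)$. Then, for every group $G$ and every homomorphism $\theta:\cH(G)\to\Gamma$, the group $\theta(G\times1)$ is virtually abelian.
\end{theorem}

The loop braid group $C_n$, also called the welded braid group or the group of conjugating automorphisms, consists of the automorphisms of $F_n$ that permute the conjugacy classes of $x_1,\ldots,x_n$.

\begin{corollary}[Question 5]\label{cor:question}
For every $n$, neither $Cb_n$ nor $C_n$ contains the poison group.
\end{corollary}

\begin{proof}
The classes of the basis elements generate $H_1(F_n;\Z)$, so no proper free factor carries them. Their stabilizer is $C_n\geq Cb_n$. By Theorem~\ref{thm:main}, no homomorphism $\cH(F_2)\to C_n$ is injective on $F_2\times1$.
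\end{proof}

\begin{corollary}[A criterion for poison subgroups]\label{cor:criterion}
Let $n\geq3$, and let $\cC$ be a finite set of conjugacy classes of $F_n$. Then $\Aut(F_n,\cC)$ contains the poison group if and only if $\cC$ is carried by a proper free factor.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. Conversely, enlarge a proper free factor carrying $\cC$ to a free factor $A$ of rank $n-1\geq2$. The Formanek--Procesi embedding, recalled in Example~\ref{ex:fp}, fixes every conjugacy class that meets $A$.
\end{proof}

The argument also allows finite free factors.

\begin{theorem}[Free products of groups of prime order]\label{thm:finite}
The conclusion of Theorem~\ref{thm:main} holds for $\Gamma=\Aut(W)$ and $\Gamma=\Out(W)$ whenever $W$ is a free product of finitely many groups of prime order. This includes the universal Coxeter groups $\Z/2*\cdots*\Z/2$.
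\end{theorem}

\begin{remark}[The linearity problem]
Whether $C_n$ is linear for $n\geq3$ is Problem~15.9 of the Kourovka Notebook~\cite{Kourovka}; see also~\cite{BS,Damiani}. We do not decide that problem. Corollary~\ref{cor:question} shows that it cannot be settled by embedding the poison group, as was done for $\Aut(F_n)$ and $\IA(F_n)$.
\end{remark}

The closest earlier result is the theorem of Brendle and Hamidi-Tehrani~\cite{BHT} that mapping class groups contain no poison subgroup. For a punctured surface, the mapping class group lies in the stabilizer of the peripheral classes, and the fundamental group has no free splitting relative to those classes. The groups $Cb_n$ behave differently. There are many relative free splittings, and each of them can be twisted by a whole free factor. These twists form products of nonabelian free groups of polynomially growing automorphisms, just as in the Formanek--Procesi construction.

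A homomorphism from $\cH(G)$ gives two commuting homomorphisms $\alpha$ and $\beta$ from $G$ whose pointwise product $\alpha\beta$ is conjugate to $\beta$. This is impossible if there is a conjugacy invariant $\nu$ satisfying
\begin{equation}\label{eq:scheme}
\nu(\alpha\beta)\geq\nu(\alpha)+\nu(\beta),\qquad \nu(\alpha)>0.
\end{equation}
For representations of $\mathrm{SL}_2$, the Dynkin index is additive and positive, and it underlies Avni and Gelander's proof of the Formanek--Procesi theorem~\cite{AG}. We use two invariants of automorphism groups in this role. Counting attracting laminations reduces the problem to polynomial growth; this step is a free-group counterpart of the use of Nielsen--Thurston theory in~\cite{BHT}. For the remaining case, we choose one free factor as a base point, kill it together with some of the others, and look for an equivariant embedding of $G$ in the quotient. A JSJ argument shows that such an embedding is unique when its image is filling. The number of quotients and base points admitting one satisfies \eqref{eq:scheme}.

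Section~\ref{sec:laminations} makes the reduction to polynomial growth. Section~\ref{sec:index} constructs the second invariant and proves Theorems~\ref{thm:main} and~\ref{thm:finite}. Section~\ref{sec:applications} concerns virtual embeddings and periodic conjugacy classes. Appendix~\ref{sec:examples} shows that the hypothesis is needed and that infinite abelian images occur, and it computes the invariant in a basic case.

\section{The lamination obstruction}\label{sec:laminations}

In this section $W$ is a free product of finitely many cyclic groups, each infinite or of prime order. Such a group is virtually free, and the centralizer of each nontrivial element is cyclic. Hence nonabelian subgroups have trivial centralizer, and elements of infinite order have at most one $k$th root for each $k\geq1$.

Let $\|c\|=\lim_k|c^k|/k$ be the stable word length on $W$. It depends only on the conjugacy class of $c$. We call $\phi\in\Out(W)$ \emph{polynomially growing} if, for every $c\in W$, the sequence $\|\phi^k(c)\|$, $k\geq1$, is bounded by a polynomial in $k$.

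For a homomorphism $\alpha$ into a group of automorphisms, we write $\alpha_g$ for $\alpha(g)$. A \emph{poison pair} in a group $\Gamma$ is a pair of homomorphisms $\alpha,\beta:G\to\Gamma$, with $G$ free of rank two, such that $\alpha$ is injective, the two images commute, and
\begin{equation}\label{eq:poison}
t\,\alpha_g\beta_g\,t^{-1}=\beta_g\qquad(g\in G)
\end{equation}
for some $t\in\Gamma$. The restriction of a poison pair to any rank-two subgroup of $G$ is again a poison pair.

Let $F$ be a finitely generated free group, and let $\cL(\phi)$ be the set of attracting laminations of $\phi\in\Out(F)$. Put $\cL^\pm(\phi)=\cL(\phi)\cup\cL(\phi^{-1})$. We use the following facts from Bestvina--Feighn--Handel~\cite[\S3.1 and Corollary~3.3.1]{BFH1}; for the uniform bound in the first, see Levitt~\cite{Levitt}.
\begin{enumerate}[label=(L\arabic*)]
\item One has $\#\cL^\pm(\phi)\leq M$, where $M$ depends only on the rank of $F$. Moreover, $\cL^\pm(\psi\phi\psi^{-1})=\psi\cL^\pm(\phi)$, and $\cL^\pm(\phi^k)=\cL^\pm(\phi)$ for $k\geq1$.
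\item If $\cL(\phi)$ is empty, then $\phi$ is polynomially growing.
\item For every attracting lamination $\Lambda$, there is a homomorphism $\PF_\Lambda:\Stab(\Lambda)\to\Z$ such that $\PF_\Lambda(\psi)\neq0$ if and only if $\Lambda\in\cL^\pm(\psi)$.
\end{enumerate}

\begin{lemma}[Laminations of commuting homomorphisms]\label{lem:laminations}
Let $G$ be finitely generated, and let $\alpha,\beta:G\to\Out(F)$ have commuting images. There is a finite-index subgroup $G_0\leq G$ such that
\[
\#\cL^\pm(\alpha_g\beta_g)\geq\#\cL^\pm(\alpha_g)+\#\cL^\pm(\beta_g)
\qquad\text{for all }g\in[G_0,G_0].
\]
\end{lemma}

\begin{proof}
Let $G_0$ be the intersection of the subgroups of index at most $M$. Take $g\in[G_0,G_0]$ and $\Lambda\in\cL^\pm(\alpha_g)$. The group $\beta(G)$ permutes $\cL^\pm(\alpha_g)$, so $\beta(G_0)$ fixes $\Lambda$. Therefore $\PF_\Lambda(\beta_g)=0$, and $\Lambda\notin\cL^\pm(\beta_g)$. Choose $k\geq1$ such that $\alpha_g^k$ fixes $\Lambda$. Then
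\[
\PF_\Lambda\bigl((\alpha_g\beta_g)^k\bigr)=\PF_\Lambda(\alpha_g^k)\neq0,
\]
so $\Lambda\in\cL^\pm(\alpha_g\beta_g)$. Interchanging $\alpha$ and $\beta$, we see that $\cL^\pm(\alpha_g)$ and $\cL^\pm(\beta_g)$ are disjoint subsets of $\cL^\pm(\alpha_g\beta_g)$.
\end{proof}

\begin{lemma}[Passing to a free subgroup]\label{lem:transfer}
Suppose that $W$ is not virtually cyclic, and let $F\leq W$ be a characteristic free subgroup of finite index. There are a finite-index normal subgroup $\Gamma_0\leq\Out(W)$ and an embedding $r:\Gamma_0\to\Out(F)$ with the following properties.
\begin{enumerate}
\item Elements of $\Gamma_0$ that are conjugate in $\Out(W)$ have conjugate images in $\Out(F)$.
\item If $r(\phi)$ is polynomially growing, then so is $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi\in\Aut(W)$ is the identity on $F$, then $c^{-1}\Phi(c)$ centralizes $F$ for every $c\in W$, so $\Phi$ is the identity. Thus $E=\Aut(W)/\Inn(F)$ embeds in $\Out(F)$. It maps onto $\Out(W)$ with finite kernel. Since $\Out(F)$ is virtually torsion-free, $E$ has a torsion-free normal subgroup of finite index. This subgroup maps isomorphically onto a subgroup $\Gamma_0\leq\Out(W)$, and we let $r$ be the inverse map. For the first assertion, lift a conjugating element to $E$. For the second, note that every $c\in W$ has a positive power $c^N$ in $F$, and that $\|\phi^k(c^N)\|=N\|\phi^k(c)\|$.
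\end{proof}

\begin{proposition}[Reduction to polynomial growth]\label{prop:reduction}
Let $\Gamma\leq\Out(W)$, and suppose that $\theta:\cH(G_*)\to\Gamma$ is a homomorphism for which $\theta(G_*\times1)$ is not virtually abelian. Then $\Gamma$ has a poison pair $\alpha,\beta:G\to\Gamma$ in which every $\alpha_g$ is polynomially growing.
\end{proposition}

\begin{proof}
The group $\Out(W)$ is infinite, so $W$ is not virtually cyclic. Every subgroup of $\Out(F)$ is virtually abelian or contains $F_2$~\cite{BFH1,BFH2,BFH3}. By Lemma~\ref{lem:transfer}, the same is true of $\Out(W)$. Lift a basis of a rank-two free subgroup of $\theta(G_*\times1)$ to $G_*$. The lifts generate a free group $G$, and $\alpha_g=\theta(g,1)$, $\beta_g=\theta(1,g)$ define a poison pair.

After restricting to a rank-two subgroup, we may assume that both images lie in $\Gamma_0$. Apply Lemma~\ref{lem:laminations} to $r\alpha$ and $r\beta$. By \eqref{eq:poison} and Lemma~\ref{lem:transfer}, the sets $\cL^\pm(r(\alpha_g\beta_g))$ and $\cL^\pm(r(\beta_g))$ have the same size. Hence $\cL^\pm(r(\alpha_g))$ is empty for every $g\in[G_0,G_0]$. Restrict the pair to a rank-two subgroup of $[G_0,G_0]$.
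\end{proof}

\section{The index of a homomorphism}\label{sec:index}

Throughout this section, $G$ is free of rank two. Trees are simplicial, and actions on them have no inversions. An element or subgroup is \emph{elliptic} if it fixes a vertex.

Let $\cC$ be a finite set of nontrivial conjugacy classes of a group $W$. We call $(W,\cC)$ \emph{admissible} if there is a decomposition
\begin{equation}\label{eq:factors}
W=Z_1*\cdots*Z_n
\end{equation}
with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item Each $Z_i$ is a finitely generated free group or has prime order.
\item Every class in $\cC$ meets some $Z_i$, and every $Z_i$ meets some class in $\cC$.
\item Whenever $Z_i$ acts on a tree with finite edge stabilizers, and all its elements belonging to classes in $\cC$ are elliptic, the group $Z_i$ is elliptic.
\end{enumerate}
We prove the conclusion of Theorem~\ref{thm:main} for every admissible pair.

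\subsection{Free factors and forgetful maps}

\begin{lemma}[Admissible pairs]\label{lem:admissible}
The following pairs are admissible:
\begin{enumerate}
\item a nontrivial finitely generated free group, with a finite set of nontrivial conjugacy classes not carried by a proper free factor;
\item a free product of finitely many groups of prime order, with the set of all nontrivial torsion classes.
\end{enumerate}
For every admissible pair, $\Aut(W,\cC)$ permutes the conjugacy classes of $Z_1,\ldots,Z_n$.
\end{lemma}

\begin{proof}
The second case is immediate. In the first, choose a decomposition into as many nontrivial factors as possible, subject to each class meeting a factor. If (A3) fails for $Z_i$, then $Z_i$ has a one-edge free splitting in which the relevant elements are elliptic. A splitting $Z_i=P*Q$ contradicts maximality. An HNN splitting $Z_i=P*\Z$ gives a proper free factor carrying $\cC$, namely the product of $P$ and the other factors. Thus (A3) holds. Since a free group acts freely on a tree, (A3) also shows that each $Z_i$ meets a class in $\cC$.

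Now let $\Phi\in\Aut(W,\cC)$, and let $Z_i$ act through $\Phi$ on a Bass--Serre tree of \eqref{eq:factors}. By (A3), $\Phi(Z_i)$ lies in a conjugate of some $Z_j$. The same applies to $\Phi^{-1}$. Distinct conjugates of factors intersect trivially, so the inclusions are equalities.
\end{proof}

Fix an admissible pair. Write $\Aut_0(W)$ and $\Out_0(W)$ for the subgroups fixing each class in $\cC$. They have finite index in the setwise stabilizers, and by (A2) they preserve the conjugacy class of each $Z_i$. For nonempty $I\subseteq\{1,\ldots,n\}$, let $W_I$ be the quotient of $W$ obtained by killing the $Z_i$ with $i\notin I$. It is the free product of the remaining factors, and it is admissible with respect to the surviving classes. There is an induced homomorphism
\[
\pi_I:\Out_0(W)\longrightarrow\Out_0(W_I).
\]
It preserves polynomial growth, because the quotient map is Lipschitz.

For $j\notin I$, the factor $Z_j$ provides a lift
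\begin{equation}\label{eq:based}
\pi_{I,j}:\Out_0(W)\longrightarrow\Aut_0(W_I)
\end{equation}
of $\pi_I$. To define it, choose a representative $\Phi$ with $\Phi(Z_j)=Z_j$, and take the automorphism it induces on $W_I$. Since $Z_j$ is its own normalizer, two such representatives differ by conjugation by an element of $Z_j$, which dies in $W_I$. Thus \eqref{eq:based} is a well-defined homomorphism.

A \emph{relative decomposition} is a decomposition $W=A_1*\cdots*A_s$ into $s\geq2$ nontrivial factors such that each $Z_i$ is conjugate into one of them. A subgroup $A\leq W$ is \emph{filling} if $W$ has no nontrivial splitting over a finite group in which $A$ and the classes in $\cC$ are all elliptic.

\begin{lemma}[Subgroups that do not fill]\label{lem:filling}
\leavevmode
\begin{enumerate}
\item Let $W=P*Q$ be a relative decomposition, and let $I$ be the set of indices $i$ such that $Z_i$ is conjugate into $P$. Then $I$ is nonempty and proper, $Q$ dies in $W_I$, and $P\to W_I$ is an isomorphism.
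\item A subgroup of $W$ that is not filling injects into $W_I$ for some nonempty proper subset $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Killing $P$ and the $Z_i$ with $i\notin I$ kills all of $W$. Hence $Q$ is normally generated by the conjugates of these $Z_i$ that it contains. The kernel of $W\to W_I$ is therefore the normal closure of $Q$, which gives the isomorphism. As $P$ and $Q$ are nontrivial, $I$ is nonempty and proper.

For the second assertion, take a one-edge splitting over a finite group $C$ in which the given subgroup $A$ and the classes in $\cC$ are elliptic. By (A3), $W$ is generated by elliptic subgroups, so the splitting is not an HNN extension. Write it as $W=P*_CQ$, with $A\leq P$ and $C\neq P,Q$. If $C=1$, apply the first assertion. Otherwise, (A1) shows that $C$ is a conjugate of one of the finite factors. By the Kurosh subgroup theorem, $Q=C*Q_0$, where every conjugate of a factor contained in $Q$ is conjugate in $Q$ to $C$ or to a subgroup of $Q_0$. Then $W=P*Q_0$ is a relative decomposition, and the first assertion applies again.
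\end{proof}

\subsection{Equivariant embeddings and superadditivity}

Let $\phi:G\to\Aut_0(W)$ be a homomorphism. An \emph{equivariant embedding} for $\phi$ is an injective homomorphism $w:G\to W$ satisfying
\begin{equation}\label{eq:equivariant}
\phi_g(w(h))=w(ghg^{-1})\qquad(g,h\in G).
\end{equation}
We call $w$ a \emph{core} of $\phi$ if, in addition, $w(G)$ is filling.

We need the canonical relative JSJ tree of Guirardel and Levitt~\cite[\S\S3.3 and~4.1]{GL}, in the following form. Let $W$ be hyperbolic, and let $\cK$ be a finite family of finitely generated subgroups, relative to which $W$ has no splitting over a finite group. Let $\mathcal A\leq\Aut(W)$ consist of the automorphisms that agree on each member of $\cK$ with a conjugation. Then $W$ acts cocompactly on a tree $T$, possibly a point, with infinite virtually cyclic edge stabilizers, such that:
\begin{enumerate}[label=(J\arabic*)]
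\item every $\Phi\in\mathcal A$ is realized by an automorphism $f_\Phi$ of $T$ with $f_\Phi(cx)=\Phi(c)f_\Phi(x)$;
\item a member of $\cK$ that is not virtually cyclic fixes a unique vertex. This vertex is rigid, and if $R$ is its stabilizer, then the elements of $\mathcal A$ preserving $R$ have finite image in $\Out(R)$.
\end{enumerate}

\begin{lemma}[Avoiding the edge groups]\label{lem:generic}
Let a finitely generated virtually free group act cocompactly on a tree with virtually cyclic edge stabilizers. Every nonabelian free subgroup contains a nontrivial element no positive power of which fixes an edge.
\end{lemma}

\begin{proof}
Choose a rank-two subgroup $A_0$ of the given subgroup inside a free subgroup of finite index. By M.~Hall's theorem~\cite{Hall}, $A_0$ is a free factor of a free subgroup $F_0$ of finite index. The group $F_0$ has finitely many orbits of edges, and its edge stabilizers are cyclic. Their images in $H_1(F_0;\Q)$ therefore lie in finitely many lines. Since $H_1(A_0;\Q)$ is a plane in this space, some element of $A_0$ has a nonzero homology class outside these lines.
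\end{proof}

\begin{proposition}[Rigidity of a core]\label{prop:core}
Suppose that $\phi:G\to\Aut_0(W)$ has a core $w$. Then:
\begin{enumerate}
\item the subgroup of $W$ fixed pointwise by $\phi(G)$ is cyclic;
\item $w$ is the only equivariant embedding for $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cK$ consist of $A=w(G)$ and the cyclic groups generated by representatives of the classes in $\cC$. Since $A$ is filling, the tree $T$ above exists. By \eqref{eq:equivariant}, $\phi_g$ agrees on $A$ with $\iota_{w(g)}$. In particular, $\phi(G)\leq\mathcal A$. Let $v$ be the unique vertex fixed by $A$, and let $R$ be its stabilizer. Each $f_{\phi_g}$ fixes $v$, so $\phi(G)$ preserves $R$. By (J2), a normal subgroup $G_1\leq G$ of finite index acts on $R$ by inner automorphisms. The centralizer of $A$ is trivial, and hence
\begin{equation}\label{eq:on-R}
\phi_g|_R=\iota_{w(g)}|_R\qquad(g\in G_1).
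\end{equation}

By Lemma~\ref{lem:generic}, there is $1\neq g\in G_1$ such that no positive power of $w(g)$ fixes an edge. We claim that
\begin{equation}\label{eq:fix}
\Fix(\phi_g)\leq R.
\end{equation}
Suppose that $\phi_g(c)=c$ and $cv\neq v$. Then $f_{\phi_g}$ fixes both $v$ and $cv$, so it fixes the first edge of the segment $[v,cv]$. The stabilizer $E\leq R$ of this edge is preserved by $\phi_g$. By \eqref{eq:on-R}, it is normalized by $w(g)$. An infinite virtually cyclic subgroup of a hyperbolic group has finite index in its normalizer, so a positive power of $w(g)$ lies in $E$. This contradicts the choice of $g$ and proves \eqref{eq:fix}. By \eqref{eq:on-R} and \eqref{eq:fix}, the group $\Fix(\phi_g)$ centralizes $w(g)$ and is therefore cyclic. The first assertion follows.

Let $w'$ be any equivariant embedding. Since $\phi_g$ fixes $w'(g)$, we have $w'(g)\in R$. Every conjugate of $g$ in $G$ has the properties required of $g$. Hence $w'(N)\leq R$, where $N$ is the normal closure of $g$, a nonabelian free group. For $h\in G_1$, the automorphism $\phi_h$ acts on $w'(N)$ as conjugation by $w(h)$, by \eqref{eq:on-R}. By equivariance, it also acts as conjugation by $w'(h)$. The centralizer of $w'(N)$ is trivial, so $w=w'$ on $G_1$. Every element of $G$ has a positive power in $G_1$, and uniqueness of roots gives $w=w'$ on $G$.
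\end{proof}

Define the \emph{index} of a homomorphism $\phi:G\to\Out_0(W)$ by
\begin{equation}\label{eq:index}
\nu(\phi)=\#\{(I,j): I\neq\varnothing,\ j\notin I,\ \text{and }\pi_{I,j}\circ\phi\text{ has a core}\}.
\end{equation}

\begin{proposition}[Invariance and superadditivity]\label{prop:additive}
The index is invariant under conjugation by $\Out(W,\cC)$. If $\alpha,\beta:G\to\Out_0(W)$ have commuting images, then
\[
\nu(\alpha\beta)\geq\nu(\alpha)+\nu(\beta).
\]
\end{proposition}

\begin{proof}
Let $t\in\Out(W,\cC)$ induce the permutation $\sigma$ of the factors. Given $(I,j)$, choose a representative of $t$ taking $Z_j$ to $Z_{\sigma(j)}$. It induces an isomorphism $\tau:W_I\to W_{\sigma(I)}$ of admissible pairs, and
\[
\pi_{\sigma(I),\sigma(j)}(t\psi t^{-1})=\tau\,\pi_{I,j}(\psi)\,\tau^{-1}
\qquad(\psi\in\Out_0(W)).
\]
Composition with $\tau$ takes cores to cores. This proves invariance.

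For the inequality, fix $(I,j)$ and put $a=\pi_{I,j}\circ\alpha$ and $b=\pi_{I,j}\circ\beta$. Suppose that $b$ has a core $w$. For every $h\in G$, the map $a_h\circ w$ is an equivariant embedding for $b$, since $a_h$ commutes with $b(G)$. By Proposition~\ref{prop:core}(2), it equals $w$. Thus $a(G)$ fixes $w(G)$ pointwise. It follows that $w$ is a core of $ab$ and, by Proposition~\ref{prop:core}(1), that $a$ has no core. The same holds with $a$ and $b$ interchanged. The pairs counted by $\nu(\alpha)$ and by $\nu(\beta)$ therefore form disjoint subsets of those counted by $\nu(\alpha\beta)$.
\end{proof}

\subsection{Positivity and the proof of the theorems}

To show that the index detects polynomially growing free subgroups, we first produce an invariant free splitting. The next lemma collects two standard consequences of the structure theory of automorphisms.

\begin{lemma}[Polynomial growth and free splittings]\label{lem:splitting}
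Let $(W,\cC)$ be admissible, with $n$ factors.
\begin{enumerate}
\item If $n=1$, then no nonabelian free subgroup of $\Out_0(W)$ consists of polynomially growing elements.
\item If $n\geq2$ and $\phi\in\Out_0(W)$ is polynomially growing, then there is a relative decomposition $W=P*Q$ such that a positive power of $\phi$ has a representative preserving both $P$ and $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first assertion we may assume that $W$ is free. By (A3), it is one-ended relative to $\cC$. By~\cite[\S4]{GL}, a finite-index subgroup of $\Out_0(W)$ maps with abelian kernel to a finite product of mapping class groups of compact surfaces. The map is given by restriction to the surface vertex groups of the JSJ decomposition, which are finitely generated subgroups of $W$. A nonabelian free subgroup of its domain has an image in one of the factors that is not virtually abelian. Such a subgroup of a mapping class group contains an element with a pseudo-Anosov component~\cite{Ivanov}; in the nonorientable case, pass to the orientation cover. Some curve grows exponentially under this element. Finitely generated subgroups of $W$ are undistorted, so the corresponding outer automorphism of $W$ is not polynomially growing.

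For the second assertion, choose a relative decomposition $W=A_1*\cdots*A_s$, with $s\geq2$ minimal, such that a positive power of $\phi$ preserves the conjugacy class of each factor. Such decompositions exist by \eqref{eq:factors}. Replace $\phi$ by this power, and suppose that $s\geq3$. Since the $A_i$ generate $W$, a free factor system strictly between $\{[A_1],\ldots,[A_s]\}$ and $\{[W]\}$ has no complementary free part, and it gives a relative decomposition with fewer factors. By minimality, $\phi$ preserves no such system. In other words, $\phi$ is irreducible relative to $A_1,\ldots,A_s$.

By~\cite[\S8]{FM}, an irreducible automorphism has a train track representative. This is a map of a minimal metric $W$-tree with trivial edge stabilizers, whose nontrivial vertex stabilizers are the conjugates of the $A_i$, and it stretches all edges by one factor $\lambda\geq1$. If $\lambda>1$, an element with a legal axis has its translation length multiplied by $\lambda^k$ under $\phi^k$. Translation length is at most a constant multiple of stable word length, so this contradicts polynomial growth. If $\lambda=1$, the map is an isometry, and a power of it preserves every orbit of oriented edges. Collapsing all edge orbits but one then gives a relative decomposition with two factors, preserved by a power of $\phi$. This contradicts minimality.

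Thus $s=2$; write $W=P*Q$. Choose a representative with $\Phi(P)=P$ and $\Phi(Q)=cQc^{-1}$. By normal forms, $P$ and $cQc^{-1}$ generate $W$ only if $c\in PQ$. Composing $\Phi$ with conjugation by a suitable element of $P$ gives the required representative.
\end{proof}

\begin{proposition}[Positivity]\label{prop:positive}
Let $\alpha:G\to\Out_0(W)$ be injective, with every $\alpha_g$ polynomially growing. Then the restriction of $\alpha$ to some rank-two subgroup has positive index.
\end{proposition}

\begin{proof}
Consider the finitely many homomorphisms $\pi_I\circ\alpha$ and $\pi_{I,j}\circ\alpha$. A finite intersection of nontrivial normal subgroups of $G$ is a nonabelian free group. Replace $G$ by a rank-two subgroup of the intersection of the nontrivial kernels. Each of these homomorphisms is now either trivial or injective.

Choose $I_0$ minimal under inclusion such that $\pi_{I_0}\circ\alpha$ is injective. By Lemma~\ref{lem:splitting}(1), $\#I_0\geq2$. By Lemma~\ref{lem:splitting}(2), there are $g\neq1$ and a relative decomposition $W_{I_0}=P*Q$ such that $\pi_{I_0}(\alpha_g)$ has a representative $\Phi$ preserving $P$ and $Q$. As $\Phi$ is nontrivial, we may assume that $\Phi|_P$ is nontrivial. Let $I_1\subsetneq I_0$ index the factors conjugate into $P$, and take $j\in I_0\setminus I_1$.

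Choose $c$ with $Z'=cZ_jc^{-1}\leq Q$. Then $\Phi(Z')=bZ'b^{-1}\leq Q$ for some $b$, and $b\in Q$ because $Q$ is malnormal. The representative $\iota_c^{-1}\iota_b^{-1}\Phi\iota_c$ preserves $Z_j$. By Lemma~\ref{lem:filling}(1), $b$ dies in $W_{I_1}\cong P$, so this representative induces a conjugate of $\Phi|_P$. Hence $\pi_{I_1,j}(\alpha_g)\neq1$, and $\pi_{I_1,j}\circ\alpha$ is injective.

On the other hand, $\pi_{I_1}\circ\alpha$ is trivial by minimality of $I_0$. Since $G$ is free, there is a homomorphism $u:G\to W_{I_1}$ with
\[
\pi_{I_1,j}(\alpha_h)=\iota_{u(h)}\qquad(h\in G),
\]
and $u$ is injective. Choose $I\subseteq I_1$ minimal such that the composite $u_I:G\to W_I$ is injective. By Lemma~\ref{lem:filling}(2), $u_I(G)$ is filling in $W_I$. Moreover, $\pi_{I,j}(\alpha_h)=\iota_{u_I(h)}$ for all $h$. Thus $u_I$ is a core of $\pi_{I,j}\circ\alpha$.
\end{proof}

\begin{theorem}[Admissible pairs]\label{thm:admissible}
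Let $(W,\cC)$ be admissible, and let $\Gamma$ be $\Aut(W,\cC)$ or $\Out(W,\cC)$. For every group $G_*$ and every homomorphism $\theta:\cH(G_*)\to\Gamma$, the group $\theta(G_*\times1)$ is virtually abelian.
\end{theorem}

\begin{proof}
Suppose that the assertion fails for $\Gamma=\Out(W,\cC)$. Proposition~\ref{prop:reduction} gives a poison pair $\alpha,\beta:G\to\Gamma$ with every $\alpha_g$ polynomially growing. Restrict it to a rank-two subgroup on which both maps take values in $\Out_0(W)$. By Proposition~\ref{prop:positive}, after a further restriction we have $\nu(\alpha)\geq1$. Relation~\eqref{eq:poison} and Proposition~\ref{prop:additive} now give
\[
\nu(\beta)=\nu(\alpha\beta)\geq\nu(\alpha)+\nu(\beta)>\nu(\beta),
\]
which is absurd.

For the other case, put $W^+=W*\langle z\rangle$, with $z$ of infinite order, and let $\cC^+$ consist of the classes determined by $\cC$ and the class of $z$. This pair is admissible. Extending automorphisms by $z\mapsto z$ gives a homomorphism $\Aut(W,\cC)\to\Out(W^+,\cC^+)$. It is injective, since an element that normalizes $W$ and centralizes $z$ is trivial. The first case therefore applies.
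\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
In Theorem~\ref{thm:main}, we may assume that $F\neq1$ and discard the trivial class. In Theorem~\ref{thm:finite}, let $\cC$ be the set of nontrivial torsion classes, which every automorphism preserves. Both pairs are admissible by Lemma~\ref{lem:admissible}, and Theorem~\ref{thm:admissible} gives the result.
\end{proof}

\section{Applications to embeddings and periodic classes}\label{sec:applications}

The defining relation of $\cH(G)$ need not survive when $t$ is replaced by a power. Since Theorem~\ref{thm:admissible} allows $t$ to permute the factors, it nevertheless applies to subgroups of finite index.

\begin{theorem}[Virtual embeddings]\label{thm:virtual}
Let $(W,\cC)$ be admissible. No finite-index subgroup of $\cH(F_2)$ embeds in $\Aut(W,\cC)$.
\end{theorem}

\begin{proof}
Suppose that a subgroup $K$ of index $k$ embeds. The action on the cosets of $K$ embeds $\cH(F_2)$ in $K\wr S_k$, and hence in $\Aut(W,\cC)\wr S_k$. Let $W'$ be the free product of $k$ copies of $W$, and let $\cC'$ be the union of the $k$ copies of $\cC$. The pair $(W',\cC')$ is admissible, and the wreath product is a subgroup of $\Aut(W',\cC')$. This contradicts Theorem~\ref{thm:admissible}.
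\end{proof}

\begin{corollary}[$\IA$-automorphism groups]\label{cor:ia}
For $m\geq3$, no finite-index subgroup of $\IA(F_m)$ or $\Aut(F_m)$ embeds in a loop braid group or in the automorphism group of a universal Coxeter group, of any finite rank.
\end{corollary}

\begin{proof}
Both groups contain $\cH(F_2)$~\cite{BM}, so each of their finite-index subgroups contains a finite-index subgroup of $\cH(F_2)$. Use Theorem~\ref{thm:virtual}.
\end{proof}

In the Formanek--Procesi embedding, the conjugacy classes that are visibly fixed all lie in one proper free factor. Theorem~\ref{thm:main} shows that every embedding is subject to this restriction.

\begin{corollary}[Periodic conjugacy classes]\label{cor:periodic}
Let $\Lambda$ be a subgroup of $\Aut(F_n)$ or $\Out(F_n)$ containing the poison group. Every finite set of conjugacy classes with finite $\Lambda$-orbits is carried by a proper free factor. In particular, the classes with finite $\Lambda$-orbit span a proper subspace of $H_1(F_n;\Q)$.
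\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the union of the given orbits. If the classes with finite orbit spanned $H_1(F_n;\Q)$, then finitely many of them would, and no proper free factor could carry those.
\end{proof}

\begin{remark}[Punctured surfaces]
Let $F$ be the fundamental group of a punctured surface of finite type, and let $\cC$ consist of the peripheral classes and their inverses. The quotient of $F$ by the normal closure of $\cC$ is the fundamental group of a closed surface, which has no infinite cyclic free factor. Hence no proper free factor carries $\cC$. Theorem~\ref{thm:main} thus recovers, for punctured surfaces, the absence of poison subgroups proved in~\cite{BHT}.
\end{remark}

\begin{appendices}
\section{Examples and sharpness}\label{sec:examples}

The first example is the construction of~\cite{FP}, which supplies the converse in Corollary~\ref{cor:criterion}. The second shows that ``virtually abelian'' cannot be replaced by ``finite'' in Theorem~\ref{thm:main}. The third explains what the index measures.

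\begin{example}[A free letter]\label{ex:fp}
Let $F=A*\langle z\rangle$ be free, and let $G\leq A$ have rank two. For $g\in G$, let $\beta_g$ fix $A$ pointwise and send $z$ to $zg$. It commutes with $\iota_h$ for every $h\in G$, and
\[
\iota_z^{-1}\beta_g\iota_z=\iota_{z^{-1}\beta_g(z)}\beta_g=\iota_g\beta_g.
\]
Therefore $(h,g)\mapsto\iota_h\beta_g$ and $t\mapsto\iota_z$ define a homomorphism $\cH(G)\to\Aut(F)$. Its image fixes every conjugacy class meeting $A$.

The defining relation can be rewritten as $(1,g)t(1,g)^{-1}=t(g,1)$, so
\[
\cH(G)=\bigl((G\times1)*\langle t\rangle\bigr)\rtimes(1\times G).
\]
The normal factor maps injectively to $\Inn(F)$. For $g\neq1$, the automorphism $\beta_g$ is nontrivial and fixes a nonabelian subgroup, so it is not inner. Hence the homomorphism is injective.
\end{example}

\begin{example}[Abelian images of arbitrary rank]\label{ex:abelian}
Let $\varepsilon_{ij}\in Cb_3$ send $x_i$ to $x_j^{-1}x_ix_j$ and fix the other basis elements. The automorphisms $\varepsilon_{21}$ and $\varepsilon_{31}$ generate $\Z^2$. Put
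\[
\alpha=\varepsilon_{31}\varepsilon_{21}^{-1},\qquad\beta=\varepsilon_{21},
\]
and let $t\in C_3$ interchange $x_2$ and $x_3$. Then $t\alpha\beta t^{-1}=\beta$, and $\alpha$ has infinite order. Using $k$ disjoint triples of basis elements, with $t$ the product of the $k$ transpositions, gives a homomorphism $\cH(\Z^k)\to C_{3k}$ that is injective on $\Z^k\times1$.
\end{example}

\begin{example}[The index of a partial conjugation]\label{ex:index}
Let $W=F_n$, let $\cC$ consist of the classes of the basis elements, and let $G=\langle x_1,x_2\rangle$. For $J\subseteq\{3,\ldots,n\}$, let $\tau_J(g)\in\Out_0(W)$ be the class of the automorphism that sends $x_k$ to $g^{-1}x_kg$ for $k\in J$ and fixes the other basis elements. We claim that
\[
\nu(\tau_J)=\#J.
\]
If $\{1,2\}\not\subseteq I$, then $\pi_{I,j}\circ\tau_J$ is not injective, so it has no core. Suppose that $\{1,2\}\subseteq I$. For $j\notin J$, the image of $\pi_{I,j}\circ\tau_J$ fixes $G$ pointwise, and Proposition~\ref{prop:core}(1) excludes a core. For $j\in J$, the inclusion $G\to W_I$ is an equivariant embedding. By Proposition~\ref{prop:core}(2), it is the only candidate for a core, and it is filling exactly when $I=\{1,2\}$. This proves the claim.

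For $n\geq4$, the homomorphisms $\tau_{\{3\}}$ and $\tau_{\{4\}}$ commute and have index one, while their product $\tau_{\{3,4\}}$ has index two. The index counts the conjugated basis elements, and in this way it distinguishes the diagonal of $G\times G$ from either factor.
\end{example}

\end{appendices}

\end{document}
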